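\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathbb D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\var}{var}

\begin{document}
\title[Complemented subspaces]{On Complemented Subspaces of Sums and
Products of Classical Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be $C[0,1]$ or $L_p[0,1]$, where $1\le p<\infty$ and $p\ne2$. We show
that the topological product (locally convex direct sum) of countably many
copies of $E$ has a complemented subspace which is isomorphic to no
topological product (locally convex direct sum) of Banach spaces.
\end{abstract}
\maketitle

If $E$ is $c_0$ or $\ell_p$, $1\le p\le\infty$, then all complemented subspaces
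of the countable power of $E$ are isomorphic to products of Banach spaces
(see \cite{DO}, \cite{MM} and, for uncountable products, also \cite{D},
\cite{Ch}). M.I.~Ostrovskii \cite{O} showed that this fails for general
countable products of Banach spaces, and that the corresponding statement for
locally convex direct sums fails as well. His examples are built from Read's
space, which has the bounded approximation property but not the
$\pi$-property. A.A.~Albanese and V.B.~Moscatelli \cite[p.~275]{AM} pointed
out that the problem remained open for powers of classical Banach spaces, and
we know of no later published answer for any of the spaces $C[0,1]$ and
$L_p[0,1]$, $p\ne2,\infty$. In this note we solve the problem for all these
spaces, both for products and for sums. Read's space is not used.

We refer to \cite{AK} for Banach spaces, to \cite{Sc} for positive operators
and to \cite{RR} for locally convex spaces.

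The scalars may be real or complex, and operators are linear and continuous.
We write $E^{\N}$ and $E^{(\N)}$ for the topological product and the locally
convex direct sum of countably many copies of $E$, and $L_p$ for $L_p[0,1]$.
The symbol $(\sum F_i)_p$ means the $\ell_p$-sum if $1\le p<\infty$ and the
$c_0$-sum if $p=0$. Its coordinate projections are denoted by $\Pi_i$. An
operator $T$ \emph{factors through} an operator $S$ if $T=ASB$ for some
operators $A,B$. The Cantor--Bendixson derivative of order $\xi$ of a compact
space $K$ is denoted by $K^{(\xi)}$, and the image of a measure $\nu$ under a
map $\sigma$ by $\sigma_*\nu$.

\begin{theorem}
There is a countable ordinal $\gamma$ with the following property. Let $E=L_p$,
where $1\le p<\infty$ and $p\neq2$, or let $E=C(K)$, where $K$ is a compact
metric space with $K^{(\gamma)}\ne\emptyset$ (for instance, $K=[0,1]$). Then:

A. Some complemented subspace of $E^{(\N)}$ is isomorphic to no locally convex
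direct sum of Banach spaces.

B. Some complemented subspace of $E^{\N}$ is isomorphic to no topological
product of Banach spaces.
\end{theorem}

Since $L_2\simeq\ell_2$ and $L_\infty\simeq\ell_\infty$, the range of $p$ is
exact: \emph{for $1\le p\le\infty$, all complemented subspaces of
$L_p^{\rm loc}(\mathbb R)\simeq L_p^{\N}$ are isomorphic to products of Banach
spaces if and only if $p=2$ or $p=\infty$}. Part B also gives such a subspace of
the Fr\'echet space $C(\mathbb R)$, in which $C[0,1]^{\N}$ is complemented. We do
not determine the least possible $\gamma$. Thus, among the separable spaces
$C(K)$, those with $K^{(\omega)}\neq\emptyset=K^{(\gamma)}$ remain undecided.

\medskip\noindent\emph{Proof of Theorem 1.}
As in \cite{O}, the subspaces come from operators with $T_{k+1}T_k=T_k$ between
which no projection can be inserted. The obstruction to such a projection is
different: here it would produce an infinite decreasing sequence of ordinals.
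We first prove a general criterion, and then verify it for $L_p$ with $p>1$, for
$L_1$ and for $C(K)$.

Let $\D=\mathbb Q\cap[0,1]$. By a \emph{chain} we mean Banach spaces $E_t$
$(t\in\D)$ together with contractions $N_{s,t}:E_t\to E_s$ $(s\le t)$ such that
$N_{t,t}=I$ and $N_{r,s}N_{s,t}=N_{r,t}$. We always write $U=N_{0,1}$. An operator
$T:E_1\to E_0$ is called \emph{backward} if
\begin{equation}\label{back}
T=AN_{s',t'}CN_{s,t}B,\qquad s<t,\quad s'<t',\quad s\le s',\quad t\le t',
\end{equation}
for some operators $A,B,C$. Fix $p\in\{0\}\cup[1,\infty)$. We say that $T$ is a
\emph{$p$-sum} of a countable family $\{T_i\}$ if there are operators
$B:E_1\to(\sum F_i)_p$ and $A:(\sum F_i)_p\to E_0$, the $F_i$ being Banach spaces,
such that $T=AB$ and $T_i=A\Pi_iB$. Let $\cB_0$ be the set of backward operators.
For an ordinal $\zeta>0$ let $\cB_\zeta$ be the set of $p$-sums of operators from
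$\bigcup_{\zeta'<\zeta}\cB_{\zeta'}$. These sets increase with $\zeta$.

\begin{lemma}\label{crit}
Suppose that $U\notin\cB_{\omega^\omega}$ and that each space of the form
$(\sum_nE_{t_n})_p$ is isomorphic to a complemented subspace of a Banach space
$E$. Then assertions A and B hold for $E$.
\end{lemma}

\begin{proof}
Let $\N_0=\{0,1,2,\dots\}$. For all finite sequences $v$ in $\N_0$ choose
$a_v,b_v\in\D$ so that $a_\emptyset=0$, $b_\emptyset=1$ and
\[
a_u=a_{u0}<b_{u0}<a_{u1}<b_{u1}<\dots<b_u .
\]
For $v\in\N_0^k$, $k\ge1$, let $v^+$ be obtained by adding $1$ to the last term of
$v$. The intervals $[b_v,a_{v^+}]$, $v\in\N_0^k$, are disjoint and follow each other
in the lexicographic order, which has type $\omega^k$.

Let $\Gamma$ be the set of finitely supported infinite sequences in $\N_0$. Let
$\bar v\in\Gamma$ be $v$ followed by zeros. The formula $h(\bar v)=a_v$ defines a
function on $\Gamma$, and $h(g)<b_v$ if $g$ extends $v$ (written $g\succ v$). Set
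$w_k(g)=\prod_{l>k}2^{-lg_l}$. For $v\in\N_0^k$, $k\ge0$, we have
$\sum_{g\succ v}w_k(g)=\prod_{l>k}(1-2^{-l})^{-1}<4$.

We begin with sums. Put $Z=(\sum_{g\in\Gamma}E_{h(g)})_p$. For $v\in\N_0^k$ define
$J_v:E_{b_v}\to Z$ by $(J_vx)_g=w_k(g)N_{h(g),b_v}x$ if $g\succ v$, and $(J_vx)_g=0$
otherwise. Set $T_0=0$ and
\[
T_kz=2^k\sum_{v\in\N_0^k}J_vN_{b_v,a_{v^+}}\,z_{\overline{v^+}}\qquad(z\in Z,\ k\ge1).
\]
The operators $J_v$ in this sum have norms at most $4$ and disjointly supported
ranges. So $T_k$ is bounded and factors through the diagonal operator
$D_k=\bigoplus_{v\in\N_0^k}N_{b_v,a_{v^+}}$ from $(\sum E_{a_{v^+}})_p$ to
$(\sum E_{b_v})_p$. For $u\in\N_0^{k-1}$ we have
\[
T_kJ_u=2^k\sum_{i=0}^\infty2^{-k(i+1)}J_{ui}N_{b_{ui},b_u}=J_u .
\]
Hence $T_kT_j=T_j$ for $j<k$. Also, $U$ factors through $T_1$, because
$T_1J_\emptyset=J_\emptyset$ and $Ux$ is the coordinate of $J_\emptyset x$ at the zero
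sequence.

The passage from such a sequence to a projection is a familiar telescoping device
(for its use with projective modules see \cite{W}). Let $Z_0=\bigcup_kT_kZ$, and
define linear maps $\iota:Z_0\to Z^{(\N)}$ and $\sigma:Z^{(\N)}\to Z_0$ by
\[
\iota z=((T_j-T_{j-1})z)_{j\ge1},\qquad \sigma((z_j)_{j\ge1})=\sum_jT_{j+1}z_j .
\]
Then $\sigma\iota$ is the identity, and $\sigma$ and all the maps $\iota T_k$ are
continuous. So $\iota\sigma$ is a continuous projection of $Z^{(\N)}$ onto
$Y=\iota Z_0$.

Suppose that $Y$ is a locally convex direct sum of Banach spaces. A bounded subset
of a direct sum lies in a finite subsum. Therefore $\iota T_1Z$ lies in a Banach
subspace $F$ which is the range of a projection $Q$ on $Y$. For the same reason $F$
lies in the first $k-2$ summands of $Z^{(\N)}$ for some $k$. Thus
$T_1=(\sigma|_F)(\iota T_1)$ and $I_F=(Q\iota T_{k+1})T_k(\sigma|_F)$. Consequently,
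\begin{equation}\label{fact}
\text{$U$ factors through $I_F$, and $I_F$ factors through $D_k$.}
\end{equation}

Enumerate the intervals $[b_v,a_{v^+}]$, $v\in\N_0^k$, increasingly by the ordinals
$\zeta<\omega^k$. Write $U=A_0B_0$ (through $F$) and $I_F=A_1D_kB_1$, and let
$Q_\zeta=A_1\Pi_\zeta D_kB_1$. For a finite sequence $w=(\zeta_1,\dots,\zeta_n)$ of such
ordinals put
\[
U_w=A_0Q_{\zeta_n}\cdots Q_{\zeta_1}B_0 .
\]
Then $U_w$ is a $p$-sum of $\{U_{w\zeta}\}_{\zeta<\omega^k}$, and $U_w$ is backward if
$\zeta_n\ge\zeta_{n-1}$. By transfinite induction on $\zeta$ it follows that
$U_w\in\cB_{1+\zeta}$ for every $w$ with last term $\zeta$. Hence
$U=U_\emptyset\in\cB_{\omega^k}$, contrary to the hypothesis. This proves A.

For products we transpose the construction. Put
$Z'=(\sum_{g\in\Gamma}E_{1-h(g)})_p$ and $N'_{s,t}=N_{1-t,1-s}$. For $v\in\N_0^k$ let
\[
J'_vz=\sum_{g\succ v}w_k(g)N'_{h(g),b_v}z_g\qquad(z\in Z').
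\]
Let $T'_0=0$. For $k\geq1$ let $T_k'z$ have the coordinate
$2^kN'_{b_v,a_{v^+}}J'_vz$ at $\overline{v^+}$, $v\in\N_0^k$, and all other coordinates
zero. The computation above now gives $J_u'T_k'=J_u'$ for $u\in\N_0^{k-1}$. So
$T'_jT'_k=T'_j$ for $j<k$, the operator $U$ factors through $T_1'$, and $T_k'$ factors
through $D_k'=\bigoplus_{v\in\N_0^k}N'_{b_v,a_{v^+}}$. Define
$\iota':Z'\to (Z')^{\N}$ and $\sigma_n:(Z')^{\N}\to Z'$ by
\[
\iota'z=(T'_{j+1}z)_{j\ge1},\qquad
\sigma_n((z_j)_{j\ge1})=\sum_{j=1}^{n+1}T'_n(T'_j-T'_{j-1})z_j ,
\]
and put $Pz=(\sigma_{j+1}z)_{j\ge1}$ for $z\in(Z')^{\N}$. We have $\sigma_n\iota'=T_n'$,
and $T_n'\sigma_k=\sigma_n$ for $n<k$. So $P\iota'=\iota'$, and $Pz$ and
$\iota'\sigma_kz$ agree in the first $k-2$ coordinates. Taking $k$ large, we get
$\sigma_nP=\sigma_n\iota'\sigma_k=\sigma_n$. Thus $P$ is a continuous projection.

Suppose that its range $Y'$ is a product of Banach spaces. An operator from a
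subspace of a product into a Banach space depends on finitely many coordinates.
Hence there is a projection $Q$ of $Y'$ onto a Banach subspace $F$ with
$\sigma_1=\sigma_1Q$ on $Y'$. For the same reason $Q=Q\iota'\sigma_k$ on $Y'$ for some
$k$. Thus $T_1'=(\sigma_1|_F)(Q\iota')$ and $I_F=(Q\iota')T_k'(\sigma_{k+1}|_F)$, so
\eqref{fact} holds with $D_k'$ in place of $D_k$. The intervals have been reflected,
so we define $Q_\zeta$ from $D_k'$, with the same enumeration of $\N_0^k$, and put
$U_w=A_0Q_{\zeta_1}\cdots Q_{\zeta_n}B_0$. Again $U_w$ is backward if
$\zeta_n\ge\zeta_{n-1}$, and the same induction gives a contradiction.
\end{proof}

All our chains are built from one system of integers. Let $\{q_i\}_{i\ge1}$ be an
enumeration of $\D\setminus\{0\}$ and $e_m(t)=\#\{i\le m:q_i\le t\}$. Starting with
$M_0=0$, put successively
\begin{gather*}
d_m(t)=(M_{m-1}+2)^{2^{e_m(t)}-1},\qquad c_m=m(M_{m-1}+2)d_m(1),\\
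k_m(t)=c_md_m(t),\qquad M_m=M_{m-1}+k_m(1).
\end{gather*}
Then $d_m(0)=1$, and $d_m(s)$ divides $d_m(t)$ for $s\le t$. Set
\[
\eta_m(s,t)=\frac{d_m(s)}{d_m(t)},\qquad
\rho^m_{s,t}(r)=\sum_{l\le m}k_l(s)+r\sup_{l>m}\eta_l(s,t).
\]

\begin{lemma}\label{num}
If $s<t$, $s'<t'$ and $s\le s'$, then
$\rho^{m-1}_{s',t'}\bigl(\rho^m_{s,t}(k_m(1))\bigr)=o(c_m)$ as $m\to\infty$.
\end{lemma}

\begin{proof}
For large $l$ we have $e_l(t)>e_l(s)$, and so $\eta_l(s,t)\le1/(M_{l-1}d_l(s))$. The same
holds for $s',t'$. Therefore, for large $m$,
\[
\rho^m_{s,t}(k_m(1))\le M_{m-1}+k_m(s)+1\le2c_md_m(s).
\]
Since $d_m(s')\ge d_m(s)$ and $M_m\ge M_{m-1}d_m(s)$, we also have
$\eta_l(s',t')\le1/(M_{m-1}d_m(s))$ for all $l\ge m$. So the quantity in question is at
most $M_{m-1}+2c_m/M_{m-1}=o(c_m)$.
\end{proof}

\emph{Let $E=L_p$, $2<p<\infty$.} Choose integers $n_m$ with
$k_m(1)n_m^{1/p}\le n_m^{1/2}$. Let $E_t$ be the space of scalar families
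$x=(x_{m,i})$, $m\in\N$, $i\le n_m$, with finite norm
\[
\|x\|_t=\max\Bigl\{|x|_2,\ \Bigl(\sum_{m,i}k_m(t)^p|x_{m,i}|^p\Bigr)^{1/p}\Bigr\},
\]
where $|x|_2$ is the $\ell_2$-norm. Let $N_{s,t}$ be the formal identity. The space
$E_t$ is isometric to Rosenthal's space $X_{p,w}$ with the weights $1/k_m(t)\le1$. By
\cite{R} all such spaces are isomorphic to complemented subspaces of $L_p$, with
constants depending only on $p$. So the second hypothesis of Lemma~\ref{crit} is
satisfied.

Let $u_{m,i}$ be the unit vectors. Since $\|\sum_i\pm u_{m,i}\|_{E_1}=n_m^{1/2}$, averaging
over signs gives
\begin{equation}\label{av}
\frac1{n_m}\sum_i|Gu_{m,i}|_2\le\Bigl(\frac1{n_m}\sum_i|Gu_{m,i}|_2^2\Bigr)^{1/2}
\le\|G:E_1\to\ell_2\|
\end{equation}
for each operator $G:E_1\to E_t$. Put $V_m(G)=n_m^{-1}\sum_i\|Gu_{m,i}\|_t$. For every
$j\ge1$ we have
\[
\|x\|_s\le|x|_2\sum_{l\le j}k_l(s)+\|x\|_t\sup_{l>j}\eta_l(s,t).
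\]
So if $\|G\|\le1$, then $V_m(G)\le k_m(1)$ and, by \eqref{av},
$V_m(N_{s,t}G)\le\rho^j_{s,t}(V_m(G))$. Apply this to \eqref{back}, with $A,B,C$ scaled to
be contractions, first for $j=m$ and then for $j=m-1$. Lemma~\ref{num} gives
$V_m(T)=o(c_m)$ for every backward $T$. Consider the seminorm
\[
\tau(T)=\limsup_m\frac1{n_m}\sum_i|(Tu_{m,i})_{m,i}|\qquad(T:E_1\to E_0).
\]
It vanishes on $\cB_0$, because $|x_{m,i}|\le\|x\|_0/c_m$. By \eqref{av},
$\tau(T)\le\|T:E_1\to\ell_2\|$.

For every operator $A:(\sum F_i)_p\to\ell_2$ we have $\|A-\sum_{i\le n}A\Pi_i\|\to0$.
Indeed, otherwise there are disjointly supported unit vectors whose images have norms
at least some $\e>0$. Averaging over signs then gives $\e n^{1/2}\le\|A\|n^{1/p}$ for all
$n$, which is false. It follows that
\begin{equation}\label{tail}
\tau\Bigl(T-\sum_{i\le n}T_i\Bigr)\to0\quad\text{whenever $T$ is a $p$-sum of }
\{T_i\}_{i\in\N}.
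\end{equation}
By induction $\tau$ vanishes on every $\cB_\zeta$. But $\tau(U)=1$, so Lemma~\ref{crit}
applies.

\emph{Let $E=L_p$, $1<p<2$.} Take the chain just constructed for the conjugate
exponent $p'$, and pass to the chain of the spaces $E_{1-t}^*$ and the operators
$N_{1-t,1-s}^*$. These spaces are reflexive. Taking adjoints sends backward operators of
the new chain to backward operators of the old one, and $p$-sums to $p'$-sums. So both
hypotheses of Lemma~\ref{crit} hold again.

\medskip
\emph{Let $E=L_1$ and $p=1$.} Let $\Sigma_m$ be a set of $2^{c_m}$ elements with the uniform
probability, and put
\[
\Omega_t=\prod_{m}\Sigma_m^{d_m(t)},\qquad E_t=L_1(\Omega_t).
\]
These spaces and their countable $\ell_1$-sums are isometric to $L_1$. For $s\le t$ divide
the $d_m(t)$ coordinates of the $m$-th block into $d_m(s)$ consecutive groups of equal
size. Select one coordinate from each group, uniformly and independently. Each outcome
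of the selection gives a measure preserving map $\sigma:\Omega_t\to\Omega_s$. Define
\[
\int(N_{s,t}f)\varphi=\mathbb E\int f\cdot(\varphi\circ\sigma)\qquad
(\varphi\in L_\infty(\Omega_s)).
\]
A selection from $t$ to $s$ followed by an independent selection from $s$ to $r$ is
distributed as a selection from $t$ to $r$. So we have a chain.

For a probability density $f$ put $\Ent f=\int f\log_2f$. The next lemma is a variant of
Shearer's inequality \cite{CGFS}, with the usual proof.

\begin{lemma}\label{ent}
$\Ent(N_{s,t}f)\le\rho^m_{s,t}(\Ent f)$ for every bounded probability density $f$ and every
$m\geq1$.
\end{lemma}

\begin{proof}
Let $x_1,x_2,\dots$ be the coordinates of a random point with density $f$, and let $l(j)$ be
the number of the block containing $x_j$. Put
$h_j=c_{l(j)}-\mathsf H(x_j\mid x_1,\dots,x_{j-1})$, where $\mathsf H$ is the Shannon entropy in
bits. Then $0\le h_j\le c_{l(j)}$. By the chain rule and martingale convergence,
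$\sum h_j=\Ent f$. Conditioning on fewer variables does not decrease $\mathsf H$. So the
density $f_R$ of $(x_j)_{j\in R}$ satisfies $\Ent f_R\le\sum_{j\in R}h_j$ for each $R\subset\N$.
Now $N_{s,t}f$ is the average of $f_R$ over the selected sets $R$, and $j$ is selected with
probability $\eta_{l(j)}(s,t)$. By convexity,
$\Ent(N_{s,t}f)\le\sum_j\eta_{l(j)}(s,t)h_j$. The $l$-th block contributes at most
$\eta_l(s,t)d_l(t)c_l=k_l(s)$, and the blocks with $l>m$ together contribute at most
$\Ent f\cdot\sup_{l>m}\eta_l(s,t)$.
\end{proof}

For $a\in\Sigma_m^{d_m(1)}$ let $P_a\subset\Omega_1$ be the set of points whose $m$-th block is
$a$. Let $G_a\subset\Omega_0$ be the set of points whose $m$-th coordinate is one of the
entries of $a$. Its measure satisfies $|G_a|\le c_m2^{-c_m}$. This time we use the seminorm
\[
\tau(T)=\limsup_m\sum_{a\in\Sigma_m^{d_m(1)}}\int_{G_a}|T1_{P_a}|.
\]
The function $U1_{P_a}$ is supported on $G_a$, so $\tau(U)=1$. As before, it is enough to prove
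\eqref{tail} and to show that $\tau$ vanishes on $\cB_0$.

For an operator $B$ defined on $E_1$ let $\var B$ be the supremum of $\sum_j\|B1_{P_j}\|$ over
all finite measurable partitions $\{P_j\}$ of $\Omega_1$. Clearly $\tau(T)\le\var T$. If $B$
maps into $(\sum F_i)_1$, then passing to common refinements gives
$\sum_i\var(\Pi_iB)\le\|B\|$. Now \eqref{tail} follows from
\[
\var\Bigl(AB-\sum_{i\le n}A\Pi_iB\Bigr)\le\|A\|\sum_{i>n}\var(\Pi_iB).
\]

Let $T$ be given by \eqref{back}. Suppose first that $A,B,C$ are doubly stochastic, that is,
they are positive and preserve both the function $1$ and the integral. By Jensen's
inequality they do not increase $\Ent$. The density $f_a=1_{P_a}/|P_a|$ has
$\Ent f_a=k_m(1)$. So Lemmas \ref{ent} and \ref{num} give $\Ent(Tf_a)=o(c_m)$, uniformly in
$a$. Jensen's inequality on $G_a$ and on its complement yields
\[
(c_m-\log_2c_m)\int_{G_a}Tf_a\le\Ent(Tf_a)+1 .
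\]
Hence $\tau(T)=0$.

Now let $A,B,C$ be arbitrary. Every operator between $L_1$-spaces has a bounded modulus, and
replacing $A,B,C$ by their moduli does not decrease $\tau(T)$. So we may assume that they are
positive. Put $A_n=1_{\{A1\le n\}}A$, define $B_n$ and $C_n$ in the same way, and let $T^{(n)}$
be the corresponding product \eqref{back}. Then $0\le T^{(n)}\le T$ and
\[
\tau(T-T^{(n)})\le\|(T-T^{(n)})1\|\to0 .
\]
Each of $A_n,B_n,C_n$ is a positive multiple of a positive operator $G$ with $G1\le1/2$ and
$G^*1\le1/2$. Such a $G$ is dominated by the doubly stochastic operator
\[
f\mapsto Gf+\frac{\int f\,(1-G^*1)}{1-\int G1}\,(1-G1).
\]
Thus $\tau(T^{(n)})=0$ for every $n$, and $\tau(T)=0$. This settles the case of $L_1$.

\medskip
\emph{It remains to consider $C(K)$; here $p=0$.} We apply a similar random selection to
successive pieces of finite sets of integers. The resulting operators are in the spirit of
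the examples, due to Alspach and Gasparis, of operators with large Szlenk index which
preserve no copy of the corresponding space $C(K)$ (see \cite{Al}).

We use the Schreier families $\cS_\alpha$, $1\le\alpha<\omega_1$ (see \cite{AA}, \cite{C1}). Each
is a family of finite subsets of $\N$ which contains the singletons, is closed under taking
subsets and is compact in $2^{\N}$. Moreover:
\begin{enumerate}
\item[(a)] $\cS_\alpha^{(\omega^\alpha)}=\{\emptyset\}$;
\item[(b)] if $F\in\cS_\alpha$ is not maximal, then $F\cup\{n\}\in\cS_\alpha$ for all $n>\max F$;
\item[(c)] if $F\in\cS_\alpha^{(\xi+1)}$, then $F\cup\{n\}\in\cS_\alpha^{(\xi)}$ for all large $n$.
\end{enumerate}
We also need the upper estimate in C.~Samuel's computation of the Szlenk index (\cite{Sa}, see
also \cite{C2}).

\begin{theorem}[Samuel]\label{sam}
If $L$ is a countable compact space and $L^{(\lambda)}=\emptyset$, where $\lambda$ is a countable
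power of $\omega$, then the Szlenk index of $C(L)$ is at most $\lambda$.
\end{theorem}

Define countable ordinals by $\theta_0=1$ and
$\theta_\zeta=(\sup_{\zeta'<\zeta}\theta_{\zeta'})^\omega\cdot\omega$ for
$0<\zeta\le\omega^\omega$. Put $\beta=\omega\cdot\theta_{\omega^\omega}$ and $\alpha=\beta+\omega$.

We cut each finite set $z\subset\N$ into successive nonempty \emph{pieces}
$F_1,\dots,F_{\ell(z)}$, taking each time the longest initial segment of the remainder which
belongs to $\cS_\alpha$. By (b), all pieces except possibly the last are maximal in
$\cS_\alpha$. Let $\pi(z)=\{\min F_j:j\le\ell(z)\}$ and
\[
\cK=\{z:\pi(z)\in\cS_\beta\}.
\]
This family is invariant under the maps $r_nz=z\cap[1,n]$. By compactness of $\cS_\alpha$ and
$\cS_\beta$, no infinite set has all its initial segments in $\cK$. So $\cK$ is a countable
compact subset of $2^{\N}$. It is the increasing union of the finite sets $\cK_n=r_n\cK$, and
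the sets $\{\ell\ge j\}$ are open in it. Put
\[
X_\xi=\{z\in\cK:\ \text{all pieces of $z$ are maximal and }\pi(z)\in\cS_\beta^{(\xi)}\}.
\]
These sets decrease with $\xi$, and $\emptyset\in X_\beta$.

For $R\subset\N$ let $\sigma_R(z)$ be the union of the pieces $F_j$ of $z$ with $j\in R$. These
are exactly the pieces of $\sigma_R(z)$, so $\sigma_R$ maps $\cK$ into itself. The maps $\sigma_R$
and $\pi$ commute with all $r_n$ and hence are continuous. For a random set $R$ let $S_R$ be
the adjoint of the contraction $f\mapsto\mathbb E(f\circ\sigma_R)$ of $C(\cK)$. If $y\ne y'$ both
have $j$ pieces and differ only in the last one, then
\begin{equation}\label{dip}
\|S_R(\delta_y-\delta_{y'})\|=2\,\mathbb P(j\in R).
\end{equation}
Indeed, the images of $y$ and $y'$ coincide when $j\notin R$. When $j\in R$ they end with the
last pieces of $y$ and $y'$ respectively, so no cancellation occurs.

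For $s\le t$ cut $\N$ into consecutive blocks of lengths $k_1(t),k_2(t),\dots$, and cut the
$m$-th block into $k_m(s)$ consecutive groups of equal size. Let $R_{s,t}$ consist of one
element from each group, selected uniformly and independently, and write
$S_{s,t}=S_{R_{s,t}}$. As before, $S_{r,s}S_{s,t}=S_{r,t}$. Our chain is given by
\[
E_t=C(\cK),\qquad N_{s,t}^*=S_{1-t,1-s}.
\]

To show that $U\notin\cB_{\omega^\omega}$ we need four lemmas. By a \emph{kernel} we mean a
weak$^*$ continuous map $\mu:\cK\to C(\cK)^*=\ell_1(\cK)$. Note that $x\mapsto|\mu(x)|(G)$ is
lower semicontinuous for every open set $G$.

\begin{lemma}\label{win}
Let $\{H_\xi\}$ be a decreasing transfinite family of subsets of $\cK$. Let
$\varphi=\sup_a\varphi_a$ be a bounded function, where each $\varphi_a$ is lower semicontinuous,
and let $\e>0$. If an open set $O$ meets $H_{\xi+\lambda\omega}$, then there are an index $a$, an
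ordinal $\xi'\ge\xi$ and a clopen set $O'\subset O$ meeting $H_{\xi'+\lambda}$ such that
$\varphi<\varphi_a+\e$ on $O'\cap H_{\xi'}$.
\end{lemma}

\begin{proof}
The suprema $s_n$ of $\varphi$ over $O\cap H_{\xi+\lambda n}$ form a bounded nonincreasing
sequence. So $s_{n+1}>s_n-\e$ for some $n$. Choose $x\in O\cap H_{\xi+\lambda(n+1)}$ and $a$ with
$\varphi_a(x)>s_n-\e$. Let $O'\subset O$ be a clopen neighbourhood of $x$ on which
$\varphi_a>s_n-\e$, and let $\xi'=\xi+\lambda n$.
\end{proof}

\begin{lemma}\label{quiet}
Let $L$ and $\lambda$ be as in Theorem~\ref{sam}, let $\Theta:\cK\to L$ be continuous, and let
$H\subset\cK$ be compact with $H^{(\lambda\omega)}\ne\emptyset$. Given a finite set $\mathcal F$ of
kernels and $\e>0$, some $y\in H$ is a limit of points $y'\in H\setminus\{y\}$ satisfying
\[
\bigl\|\,\Theta_*|\mu(y')|-\Theta_*|\mu(y)|\,\bigr\|\le\e\qquad(\mu\in\mathcal F).
\]
\end{lemma}

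\begin{proof}
The function $\sum_{\mu}\|\mu(x)\|$ is the supremum of the continuous functions
$\operatorname{Re}\sum_\mu\int g_\mu\,d\mu(x)$, where the $g_\mu$ run over the unit ball of
$C(\cK)$. Lemma~\ref{win} with $H_\xi=H^{(\xi)}$ gives functions $g_\mu$ and a compact set
$H'=O'\cap H^{(\xi')}$ with $(H')^{(\lambda)}\ne\emptyset$ such that
\[
\sum_\mu\bigl\|\,|\mu(x)|-\operatorname{Re}(g_\mu\mu(x))\bigr\|<\e/3\qquad(x\in H').
\]
Here we used that the measures inside the norms are positive. Regard
$\nu(x)=(\Theta_*\operatorname{Re}(g_\mu\mu(x)))_{\mu\in\mathcal F}$ as a measure on
$L\times\mathcal F$. It depends weak$^*$ continuously on $x$. It suffices to find $y\in H'$
which is a limit of points $y'\in H'\setminus\{y\}$ with $\|\nu(y')-\nu(y)\|\le\e/3$. If there
were none, then by induction $\nu((H')^{(\xi)})$ would lie, for every $\xi$, in the $\xi$-th
$\e/3$-Szlenk derivative of a ball containing $\nu(H')$. For $\xi=\lambda$ this contradicts
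Theorem~\ref{sam} applied to $L\times\mathcal F$.
\end{proof}

For a random set $R$ and $\kappa\in\N$ we use the notation
\[
p_j=\mathbb P(j\in R),\qquad\eta=\sup_{j>\kappa}p_j,\qquad
\psi(\nu)=\sum_{j\le\kappa}p_j\,|\nu|\{\ell\ge j\}\quad(\nu\in\ell_1(\cK)).
\]

\begin{lemma}\label{piece}
Let $x\in X_{\xi+1}$, let $O$ be an open set containing $x$, and let $\e>0$. Let finitely many
triples $(\mu,R,\kappa)$ be given, where $\mu$ is a kernel. Then there are points $y\ne y'$ and
$x^+\in O\cap X_\xi$, each obtained from $x$ by appending one piece, such that for all the
triples
\[
\|S_R(\mu(y')-\mu(y))\|\le2\eta\|\mu(y')-\mu(y)\|+2\psi(\mu(x^+))-2\psi(\mu(x))+\e .
\]
\end{lemma}

\begin{proof}
All choices below are made for all the triples at once. It is enough to obtain the error
$(11+4\kappa)\e$ instead of $\e$. Choose $n_0$ with $|\mu(x)|(\cK\setminus\cK_{n_0})<\e$. The sets
$G_j=\{z:\ell(r_{n_0}z)\ge j\}$ are clopen, and
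$\cK_{n_0}\cap\{\ell\ge j\}\subset G_j\subset\{\ell\ge j\}$. Shrinking $O$, we may assume that
\begin{equation}\label{old}
|\mu(u)|(G_j)>|\mu(x)|\{\ell\ge j\}-2\e\qquad(u\in O,\ j\le\kappa).
\end{equation}

Let $q(z)$ be the union of those pieces of $z$ which meet $[1,n_0]$. The map $q$ commutes with
all $r_n$, so it is continuous. Apart from $\emptyset$, its range is covered by finitely many
sets $\{z_0\cup F:F\in\cS_\alpha,\ \min F=i\}$, where $i\le n_0$ and $z_0\subset[1,i-1]$. Each of
these is homeomorphic to a compact subset of $\cS_\alpha\setminus\{\emptyset\}$. By (a) and
compactness, some derivative of $q(\cK)$ of order less than $\omega^\alpha$ is empty. The
Cantor--Bendixson rank of a point of a product is the natural sum of the ranks of its
coordinates. Hence $L=q(\cK)\times\cS_\beta$ satisfies $L^{(\lambda)}=\emptyset$ for
$\lambda=\omega^{\beta+k}$ with some finite $k$. Note that $\lambda\omega<\omega^\alpha$.

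By (a) and (c), for all large $n$ we have $\pi(x)\cup\{n\}\in\cS_\beta^{(\xi)}$ and
$\{n\}\in\cS_\alpha^{(\lambda\omega)}$. So for a large $n$ the compact set
\[
H=\{x\cup F:F\in\cS_\alpha,\ \min F=n\}
\]
lies in $O$ and has $H^{(\lambda\omega)}\ne\emptyset$. Take $y$ from Lemma~\ref{quiet} for
$\Theta=(q,\pi)$. Choose $n_1$ with $|\mu(y)|(\cK\setminus\cK_{n_1})<\e$ and write $r=r_{n_1}$.
Since $r$ has finite range, the point $y'$ in Lemma~\ref{quiet} can be taken so close to $y$
that $\|r_*\mu(y')-r_*\mu(y)\|<\e$. Put $\nu=\mu(y')$ and $\Delta=\nu-\mu(y)$. Then
$\|r_*\nu-\mu(y)\|<3\e$, whence
\[
\|S_R\Delta\|\le3\e+\sum_{z\notin\cK_{n_1}}|\nu|(\{z\})\,\|S_R(\delta_z-\delta_{rz})\|.
\]

The set $G=\{z:q(z)\cup\pi(z)\not\subset[1,n_1]\}$ is a preimage under $\Theta$ and is disjoint
from $\cK_{n_1}$. So $|\nu|(G)\le|\mu(y)|(G)+\e<2\e$. Let $z\notin G\cup\cK_{n_1}$ and $j=\ell(z)$.
As $\pi(z)\subset[1,n_1]$, the sets $z$ and $rz$ both have $j$ pieces and differ only in the last
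one, so \eqref{dip} applies. As $q(z)\subset[1,n_1]$, the last piece of $z$ does not meet
$[1,n_0]$, so $z\notin G_j$. Therefore
\[
\|S_R\Delta\|\le7\e+2\eta|\nu|(\cK\setminus\cK_{n_1})
+2\sum_{j\le\kappa}p_j\bigl(|\nu|\{\ell\ge j\}-|\nu|(G_j)\bigr).
\]
Here $|\nu|(\cK\setminus\cK_{n_1})\le\|\Delta\|+\e$, and by \eqref{old} the last sum is at most
$\psi(\nu)-\psi(\mu(x))+2\kappa\e$.

Finally, use (b) to extend the last piece of $y'$, if it is not yet maximal, to a maximal set by
very large integers. We obtain points $x^+\in H\cap X_\xi$ arbitrarily close to $y'$. By lower
semicontinuity one of them satisfies $\psi(\nu)\le\psi(\mu(x^+))+\e$.
\end{proof}

\begin{lemma}\label{far}
Let $W$ be a finite sum of backward operators, and let an open set $O$ meet $X_{\xi+\omega}$. Then
$\|(U-W)^*\delta_x\|>1/2$ for some $x\in O\cap X_\xi$.
\end{lemma}

\begin{proof}
We identify a weak$^*$ continuous operator $G$ on $\ell_1(\cK)$ with the kernel
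$z\mapsto G\delta_z$. Fix $x_0\in O\cap X_{\xi+\omega}$ and a large $m$ with $M_{m-1}\ge\ell(x_0)$.
Starting from $x_0$, apply Lemma~\ref{piece} $M_m-\ell(x_0)$ times in succession, with $\e=1/M_m$.
We use the finitely many triples which appear below; they depend only on $W$ and $m$. We obtain
pairs $y_j,y_j'$ with $j$ pieces, $\ell(x_0)<j\le M_m$, and a last point $x\in O\cap X_\xi$. Put
\[
V(\mu)=\sum_{M_{m-1}<j\le M_m}\|\mu(y_j')-\mu(y_j)\|.
\]
When we add the inequalities of Lemma~\ref{piece} over these $j$, the terms with $\psi$ telescope.
Thus for each of the triples
\begin{equation}\label{tel}
V(S_R\mu)\le2\eta V(\mu)+2\|\mu(x)\|\sum_{j\le\kappa}p_j+1 .
\end{equation}
For $R=R_{s,t}$, $\kappa=\sum_{l\le i}k_l(t)$ and a kernel bounded by $1$, this gives
$V(S_{s,t}\mu)\le3\rho^i_{s,t}(V(\mu))$.

The adjoint of a backward operator is a multiple of an operator $AS_{s',t'}CS_{s,t}B$, where $A,B,C$
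are weak$^*$ continuous contractions, $s<t$, $s'<t'$ and $s\le s'$. We have $V(B)\le2k_m(1)$. Apply
the last estimate to the kernel $B$ with $R_{s,t}$ and $i=m$, and to the kernel $CS_{s,t}B$ with
$R_{s',t'}$ and $i=m-1$. We get
\[
V(AS_{s',t'}CS_{s,t}B)\le18\,\rho^{m-1}_{s',t'}\bigl(\rho^m_{s,t}(k_m(1))\bigr).
\]
So $V(W^*)=o(c_m)$ by Lemma~\ref{num}. On the other hand, $U^*=S_{0,1}$, and \eqref{dip} gives
$V(U^*)=2k_m(1)\eta_m(0,1)=2c_m$.

The last triple is $\mu=(U-W)^*$, $\kappa=c_1+\dots+c_m$ and the nonrandom set
$R=\{1,\dots,\kappa\}$. For it $\eta=0$, and $S_RU^*\delta_y=U^*\delta_y$ whenever $\ell(y)\le M_m$.
Hence, by \eqref{tel},
\[
2c_m=V(S_RU^*)\le V(W^*)+2\kappa\|(U-W)^*\delta_x\|+1 .
\]
Since $\kappa\le(1+1/m)c_m$, the assertion follows if $m$ is large enough.
\end{proof}

We now prove the following statement by induction on $\zeta\le\omega^\omega$.

\smallskip
\emph{Let $T\in\cB_\zeta$ and $\e>0$, and let an open set $O$ meet $X_{\xi+\lambda\theta_\zeta}$. Then
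there are $\xi'\ge\xi$, an open set $O'\subset O$ meeting $X_{\xi'+\lambda}$ and a finite sum $W$ of
backward operators such that $\|(T-W)^*\delta_x\|\le\e$ for all $x\in O'\cap X_{\xi'}$.}
\smallskip

For $\zeta=0$ take $W=T$. Let $\zeta>0$ and $\vartheta=\sup_{\zeta'<\zeta}\theta_{\zeta'}$. Let $T=AB$ be a
$0$-sum of operators $T_i$ from the preceding classes, with $\|B\|\le1$. The functions
$\varphi_n(x)=\sum_{i\le n}\|\Pi_i^*A^*\delta_x\|$ are lower semicontinuous, and their supremum is
$\|A^*\delta_x\|$. Since $\theta_\zeta=\vartheta^\omega\omega$, Lemma~\ref{win} gives $n$, $\xi_0\ge\xi$ and
an open set $O_0\subset O$ meeting $X_{\xi_0+\lambda\vartheta^\omega}$ such that
\[
\Bigl\|\Bigl(T-\sum_{i\le n}T_i\Bigr)^*\delta_x\Bigr\|\le\e/2\qquad(x\in O_0\cap X_{\xi_0}).
\]
In particular, $O_0$ meets $X_{\xi_0+\lambda\vartheta^n}$. Apply the induction hypothesis to
$T_1,\dots,T_n$ in turn, with the error $\e/(2n)$. At the $i$-th step we get $W_i$, $\xi_i\ge\xi_{i-1}$
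and $O_i\subset O_{i-1}$ meeting $X_{\xi_i+\lambda\vartheta^{n-i}}$. Then $O'=O_n$, $\xi'=\xi_n$ and
$W=W_1+\dots+W_n$ have the required properties.

If $U$ belonged to $\cB_{\omega^\omega}$, we could apply this statement with $O=\cK$, $\xi=0$,
$\lambda=\omega$ and $\e=1/2$, because $X_\beta\ne\emptyset$. The conclusion would contradict
Lemma~\ref{far}. Hence $U\notin\cB_{\omega^\omega}$.

Choose a countable $\gamma$ with $\cK^{(\gamma)}=\emptyset$, and let $K$ be a compact metric space with
$K^{(\gamma)}\ne\emptyset$. Then $K$ contains a homeomorphic copy of $\cK$. For countable $K$ this
follows from the Mazurkiewicz--Sierpi\'nski theorem, and an uncountable $K$ contains a Cantor set. By
Borsuk's extension theorem $C(\cK)$ is isomorphic to a complemented subspace of $C(K)$. Finally,
$C(\cK)$ is isomorphic to its countable $c_0$-sum, as is the space of continuous functions on any
infinite compact metric space. So Lemma~\ref{crit} applies to $E=C(K)$, and the proof of Theorem~1 is
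complete. \qed

\end{document}
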